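\documentclass[10pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\usepackage{proof}

\newcommand{\N}{\mathbb{N}}
\newcommand{\AFS}{\mathsf{AFS}}
\newcommand{\Bas}{\mathsf{B}}
\newcommand{\El}{\mathsf{E}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\parr}{\mathbin{\bindnasrepma}}
\newcommand{\with}{\mathbin{\&}}
\newcommand{\lin}{\multimap}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\gn}[1]{\ulcorner #1\urcorner}
\newcommand{\Up}{\mathit{Up}}
\newcommand{\Der}{\mathit{Der}}
\newcommand{\Prov}{\mathit{Prov}}
\newcommand{\Prr}{\mathit{Pr}}
\newcommand{\Room}{\mathit{Room}}
\newcommand{\Con}{\mathit{Con}}
\newcommand{\Mon}{\mathcal{M}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
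\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Quantitative Models and the Second Incompleteness Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a sound theory of finite sets, based on classical logic without
contraction, which proves its own consistency. The theory has unrestricted
cut, proves pairing, union, power set and the totality of successor, and has
no self-referential axiom. Adding contraction turns it into the set-theoretic
form of Peano arithmetic. It satisfies the diagonal lemma and has a provability
predicate, equivalent to the usual one under contraction, for which L\"ob's
three conditions hold together with $\Pi_2$ reflection. This settles a problem
of Beklemishev and Shamkanov. It also shows that the Pudl\'ak--Solovay theorem,
by which self-verification excludes a total successor, depends on contraction.
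The proof adapts the resource monoids of Dal Lago and Hofmann, with the ranks
of sets in the role of the resource.
\end{abstract}

\section{Introduction}
G\"odel's second incompleteness theorem is known in two general forms. The
first is axiomatic: a consistent theory with the diagonal lemma cannot prove
$\neg\Box\bot$ when $\Box$ satisfies L\"ob's derivability
conditions~\cite{Lob}. The second, due to Pudl\'ak~\cite{Pudlak} and extended
by Solovay (see~\cite{Willard01}), concerns the usual consistency sentence. It
applies to very weak arithmetics, provided they prove that every number has a
successor. Both forms take the underlying logic for granted. Beklemishev and
Shamkanov~\cite{BS} observed that the proof of the first one uses the
contraction rule, and asked whether the theorem can fail without it. They
constructed a propositional modal system, which they call a toy example, in
which the formalized theorem $\Box\neg\Box\bot\to\Box\bot$ is unprovable. They
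left open the failure of the theorem itself, and the problem of finding a
mathematical theory in which it fails. The contraction-free version of Peano
arithmetic that they mention is still subject to it.

Here we construct such a theory, \emph{affine finite set theory} ($\AFS$), and
show that it escapes both forms of the theorem.
\begin{itemize}
\item $\AFS$ proves exactly the $\Pi_2$ sentences of the set-theoretic version
of elementary arithmetic. In particular, successor and power set are total.
With contraction it becomes the usual theory of hereditarily finite sets, which
is bi-interpretable with Peano arithmetic (Corollary~\ref{cor:pitwo} and
Proposition~\ref{prop:contraction}).
\item $\AFS$ proves the usual $\Pi_1$ statement of its own consistency, for
derivations with arbitrary cuts (Theorem~\ref{thm:con}). As
in~\cite{Pakhomov}, the natural numbers in this statement are the von Neumann
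ordinals. A variant also proves that their addition is total
(Theorem~\ref{thm:add}).
\item $\AFS$ has a provability predicate which defines its set of theorems and
is equivalent to the usual predicate under contraction. It satisfies L\"ob's
conditions, and yet $\Box A\lin A$ is provable for every $\Pi_2$ sentence $A$,
including $\bot$ (Theorem~\ref{thm:lob}). This predicate is $\Pi_2$. No
$\Sigma_1$ or $\Pi_1$ predicate has these properties
(Section~\ref{sect:limits}).
\end{itemize}

The method comes from implicit computational complexity. Dal Lago and
Hofmann~\cite{DLH} bound the proofs of affine logic by \emph{majorizers}, which
are elements of an ordered commutative monoid. A cut simply adds two
majorizers, however complex the cut formula is. We choose a monoid which
measures how far a proof can climb in the cumulative hierarchy. A derivation
that asks $k$ times for a new level is then sound in a finite model built on
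the sets of rank at most $k$. Given the number $k$, that model can be
constructed within a \emph{constant} number of further levels, and so the
argument is available inside the theory.

Section~\ref{sect:afs} presents $\AFS$ and shows how much classical reasoning
it supports. Section~\ref{sect:monoid} introduces the monoid and proves
consistency. Section~\ref{sect:pr} treats the derivability conditions, and
Section~\ref{sect:add} gives a second instance of the model, for total addition.

\paragraph{Related Work}
Willard~\cite{Willard01,Willard06} found classical theories which prove their
own consistency by means of an axiom obtained by diagonalization. They either
lack a total successor or verify only a restricted proof system, such as
semantic tableaux. The closest work to ours is Pakhomov's~\cite{Pakhomov}. His
classical set theory $\mathsf{H}_{<\omega}$ has natural axioms and proves its
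own consistency, because each of its finite subtheories holds in a finite level
of the hierarchy. For the same reason it cannot prove that successor is total.
We take from him the level function $V$ with its axiom, and the idea of
verifying a proof in a level indexed by that proof. Our axioms have no finite
classical model, and the majorizers are what makes finite levels usable
nevertheless. Classical predicates for which consistency is provable, such as
Feferman's~\cite{Feferman}, must violate one of L\"ob's conditions whenever the
diagonal lemma holds. Meyer~\cite{Meyer} used finite models to show that
relevant arithmetic is non-trivial, but in a logic where a contradiction need
not imply everything.

Logic without contraction was applied to set theory by Grishin~\cite{Grishin}.
Since it tolerates liar sentences, L\"ob's conditions and $\neg\Box\bot$ can be
had vacuously by reading $\Box A$ as $A$. The difficulty is to obtain them for
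a predicate which describes derivations. From~\cite{DLH} we use, besides
majorizers, two specific devices: a monoid which combines maximum and sum, as
in the model of soft affine logic, and a submonoid reserved for the steps that
may be iterated, as in the model of Hofmann's non-size-increasing
language~\cite{Hofmann}. Classical negation is handled by phase
semantics~\cite{Girard,Lafont}. Orthogonality was combined with resource monoids
by Brunel~\cite{Brunel}.

\section{An Affine Set Theory}\label{sect:afs}
The language has relation symbols $=$, $\in$, $\subseteq$ and a unary function
symbol $V$. The intended model is the set $\HF$ of hereditarily finite sets,
where $V(x)$ is the least level of the cumulative hierarchy that includes $x$
as a subset. \emph{Literals} are atoms, negated atoms, $\top$ and $\bot$.
Formulae are built from literals $L$ by
\[
A::=L\mid A\otimes A\mid A\parr A\mid A\with A\mid A\oplus A\mid
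\forall x\,A\mid\exists x\,A .
\]
Negation is defined by De Morgan's laws, the dual pairs being $\top/\bot$,
$\otimes/\parr$, $\oplus/\with$ and $\exists/\forall$. We put
$A\lin B=\neg A\parr B$ and $A\leftrightarrow B=(A\lin B)\with(B\lin A)$.
Sequents are finite multisets, and $\Gamma\vdash A$ abbreviates
$\vdash\neg\Gamma,A$. We write $A\equiv B$ if $A\vdash B$ and $B\vdash A$ are
derivable. The \emph{classical reading} of a formula takes $\otimes,\with$ to
be conjunction and $\parr,\oplus$ to be disjunction.

For $R\in\{\in,\subseteq\}$ and a term $t$ not containing $z$, the bounded
quantifiers $\exists z\,R\,t\;A$ and $\forall z\,R\,t\;A$ stand for
$\exists z(z\,R\,t\otimes A)$ and $\forall z(z\,R\,t\lin A)$. A formula is
\emph{bounded} if all its quantifiers are of this kind. The letter $\delta$
always denotes a bounded formula. The \emph{$\Sigma$ formulae} are generated
from bounded ones by $\otimes$ and $\exists$. A \emph{$\Pi_2$ sentence} has the
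form $\forall\vec x\,\exists\vec y\,\delta$, where either tuple may be empty.
We abbreviate $x\subseteq V(y)$ to $x\preceq y$.

\begin{figure}[t]
\begin{center}
\fbox{\begin{minipage}{.95\textwidth}
{\bf Identity, Cut and Weakening}.
\[
\infer{\vdash A,\neg A}{}\qquad
\infer{\vdash\top}{}\qquad
\infer{\vdash\Gamma,\Delta}{\vdash\Gamma,A & \vdash\Delta,\neg A}\qquad
\infer{\vdash\Gamma,A}{\vdash\Gamma}
\]
{\bf Logical Rules} (in the rule for $\forall$, $x$ is not free in $\Gamma$).
\[
\infer{\vdash\Gamma,\Delta,A\otimes B}{\vdash\Gamma,A & \vdash\Delta,B}\qquad
\infer{\vdash\Gamma,A\parr B}{\vdash\Gamma,A,B}\qquad
\infer{\vdash\Gamma,A\with B}{\vdash\Gamma,A & \vdash\Gamma,B}
\]
\[
\infer{\vdash\Gamma,A_1\oplus A_2}{\vdash\Gamma,A_i}\qquad
\infer{\vdash\Gamma,\forall x\,A}{\vdash\Gamma,A}\qquad
\infer{\vdash\Gamma,\exists x\,A}{\vdash\Gamma,A[t/x]}
\]
{\bf Bounded Axioms}.
\[
\begin{array}{ll}
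\text{Decidability} & \delta\oplus\neg\delta\\
\text{Equality} & x=x,\qquad x=y\otimes\delta(x)\lin\delta(y)\\
\text{Inclusion} & x\subseteq y\leftrightarrow\forall z\in x\;z\in y\\
\text{Extensionality} & x\subseteq y\otimes y\subseteq x\lin x=y\\
\text{Levels} & y\in V(x)\leftrightarrow\exists z\in x\;y\subseteq V(z)\\
\text{Separation} & \exists y\subseteq x\,\forall z\in x\,
  (z\in y\leftrightarrow\delta)\qquad(y\text{ not free in }\delta)\\
\text{Finiteness} & y\in x\lin\exists z\in x\,\forall w\in x\;w\preceq z
\end{array}
\]
{\bf Growth and Induction} (the premise must be derived without Growth).
\[
\infer[\text{Growth}]{\vdash\exists y\;x\in y}{}\qquad\qquad
\infer[\text{Induction}]{\vdash A(t)}{\vdash(\forall y\in x\,A(y))\lin A(x)}
\]
\end{minipage}}
\caption{Affine Finite Set Theory}\label{fig:afs}
\end{center}
\end{figure}

Figure~\ref{fig:afs} defines $\AFS$. Derivations are trees, and all
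substitution instances of axioms are axioms. The \emph{weight} of a derivation
is the number of its Growth leaves. Induction applies to arbitrary formulae,
but its premise must have weight $0$: like an iterated step
in~\cite{Hofmann}, it may not create new resources. Every theorem is true in
$\HF$ under the classical reading, so $\AFS$ is consistent.

\subsection{Bounded Reasoning}
Let $\Bas$ be the set of bounded formulae which have a derivation of weight
$0$. We also regard $\Bas$ as a classical theory, by taking universal closures.

\begin{lemma}[Bounded Contraction]\label{lem:bounded}
Contraction on bounded formulae is derivable without Growth. Every sequent of
bounded formulae which follows classically from $\Bas$ has a derivation of
weight $0$.
\end{lemma}
\begin{proof}
Suppose $\vdash\Gamma,\delta,\delta$. Identity and weakening give
$\vdash\Gamma,\delta,\neg\delta$, hence
$\vdash\Gamma,\delta,\neg\delta\with\delta$. A cut with Decidability gives
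$\vdash\Gamma,\delta$.

With contraction, the first two groups of rules form a calculus for classical
logic. The set $\Bas$ is closed under substitution. By free-cut
elimination~\cite{Buss}, a classical consequence of $\Bas$ has a derivation from
$\Bas$ in which every formula is an instance of a subformula of the conclusion,
of a member of $\Bas$, or of the negation of a member. In our case all these
formulae are bounded, so all the contractions can be simulated.
\end{proof}

We therefore use classical notation for bounded formulae. The lemma also shows
that $\delta(x)\in\Bas$ whenever its induction step follows classically from
$\Bas$. The next facts are standard, compare~\cite{Pakhomov}.

\begin{lemma}[Levels]\label{lem:levels}
The following hold in $\Bas$.
\begin{enumerate}
\item $x\subseteq V(x)$, the set $V(x)$ is transitive, and $V(V(x))=V(x)$.
\item $V(x)\in V(y)$ or $V(y)\subseteq V(x)$.
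\item Every nonempty set has an $\in$-minimal element.
\item The relation $\preceq$ is a total preorder. If $x\preceq u$, then $V(x)$
and all elements and subsets of $x$ are $\preceq u$. If $x\preceq u\in u'$,
then $x\in V(u')$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the axiom of Levels, $V$ preserves inclusion and $V(x)$ contains all subsets
of its elements.

The claims in (i) are proved in turn by induction on $x$. If $z\subseteq V(z)$
for all $z\in x$, then $x\subseteq V(x)$. If $w\in y\subseteq V(z)$ with $z\in x$
and $V(z)$ transitive, then $w\subseteq V(z)$ and so $w\in V(x)$. If
$y\in V(V(x))$, there are $w$ and $z\in x$ with $y\subseteq V(w)$ and
$w\subseteq V(z)$. Then $y\subseteq V(V(z))=V(z)$, so $y\in V(x)$.

Let $C(x,y)$ be the formula in (ii). It follows from $\forall w\in y\,C(w,x)$.
Indeed, if $V(x)\subseteq V(w)$ for some $w\in y$, then $V(x)\in V(y)$.
Otherwise $V(w)\in V(x)$ for all $w\in y$, and $V(y)\subseteq V(x)$. Using this
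twice, $C(x,y)$ follows from $\forall z\in x\,\forall w\in y\,C(z,w)$. Induction
on $x$ now gives $\forall y\preceq u\,C(x,y)$, and we put $u=y$.

For (iii), prove by induction on $z$ that $x$ has a minimal element if
$z\in x$. Item (iv) follows from (i), (ii) and the axiom of Levels.
\end{proof}

\subsection{Importing Classical Proofs}
Let $\El$ be the \emph{classical} theory consisting of the bounded axioms,
Growth, and the scheme of $\in$-induction for bounded formulae. It proves
Lemma~\ref{lem:levels}. It is also contained in $\Bas+\text{Growth}$, since the
induction scheme follows by applying item (iii) of that lemma to
$\{x\in V(w)\mid\neg\delta(x)\}$. Up to the choice of primitives, $\El$ is the
theory $\mathsf{EA}^{\mathsf{set}}$ of~\cite{Pakhomov}, which is
bi-interpretable with $I\Delta_0+\exp$; see also~\cite{Pettigrew}. We recall how
one works in it.

If $x,y\preceq u\in u'$, then $\{x,y\}$, $\bigcup x$ and the power set of $x$ can
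be separated from $V(u')$. A \emph{natural number} is a von Neumann ordinal.
Every natural number has a successor, and by Finiteness every nonzero one has a
predecessor. The rank $\rk x$ is the set of natural numbers in $V(x)$. Writing
$V_n$ for $V(n)$, we have $V(x)=V_{\rk x}$, and $V_{n+1}$ is the power set of
$V_n$. By bounded induction on $n$, the lexicographic order of $V_n$ is a linear
order in which every nonempty subset has a least and a greatest element. So the
usual combinatorics of finite sets is available. Sums, products and powers of
\emph{cardinalities} exist, but the sum of two \emph{natural numbers} is only a
partial operation.

A \emph{constant}, written $c,c_0,c',\dots$, is a standard number fixed outside
$\El$. A condition on sets of greatest rank $r$ is \emph{local} if it can be
written with all quantifiers restricted to $V_{r+c}$. This level exists, so a
local condition is equivalent in $\El$ to a $\Sigma$ formula. With the level as
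a parameter the condition is bounded. It can therefore be used in separation,
in induction along a linear order, and in definitions by recursion whose values
lie in a level fixed beforehand. All our arguments inside $\El$ are of this kind.

The following is a version of Parikh's theorem~\cite{Parikh}, with the usual
proof.

\begin{lemma}[Finitely Many Levels]\label{lem:parikh}
If $\El$ proves $\exists\vec y\,\delta(\vec x,\vec y)$, where $\vec y$ may be
empty, then for some $c$ there is a derivation of weight $0$ of
\[
\vec x\preceq u_0,\;u_0\in u_1,\;\dots,\;u_{c-1}\in u_c\;\vdash\;
\exists\vec y\preceq u_c\;\delta(\vec x,\vec y).
\]
\end{lemma}
\begin{proof}
Suppose not. By Lemma~\ref{lem:bounded} and compactness, some model of $\Bas$
has elements $\vec a\preceq u_0\in u_1\in\cdots$ such that
$\delta(\vec a,\vec b)$ fails whenever $\vec b\preceq u_i$ for some $i$. The
elements which are $\preceq$ some $u_i$ are closed under $V$, elements and
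subsets. They form a substructure for which bounded formulae are absolute, so
it satisfies $\Bas$. It satisfies Growth, because $b\preceq u_i$ implies
$b\in V(u_{i+1})$. Hence it is a model of $\El$ in which
$\exists\vec y\,\delta(\vec a,\vec y)$ fails.
\end{proof}

\begin{proposition}[Transfer]\label{prop:transfer}
Let $\sigma_1,\dots,\sigma_n,\tau$ be $\Sigma$ formulae, $n\geq0$. If $\El$
proves $\sigma_1\wedge\dots\wedge\sigma_n\to\tau$, then
$\sigma_1,\dots,\sigma_n\vdash\tau$ is derivable in $\AFS$.
\end{proposition}
\begin{proof}
In affine logic $\exists$ commutes with $\otimes$, so each of the formulae may
be taken in the form $\exists\vec y\,\delta$. The existential quantifiers of the
hypotheses can be introduced last, so we may assume that the $\sigma_i$ are
bounded. Let $\tau=\exists\vec y\,\delta$, and apply Lemma~\ref{lem:parikh} to
$\exists\vec y\,(\sigma_1\wedge\dots\wedge\sigma_n\to\delta)$. Using
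Lemma~\ref{lem:bounded} and then dropping the bound on $\vec y$, we obtain
\[
\vec x\preceq u_0,\;u_0\in u_1,\;\dots,\;u_{c-1}\in u_c,\;
\sigma_1,\dots,\sigma_n\vdash\tau .
\]
Quantify $u_c$ existentially on the left and cut with Growth. Do the same for
$u_{c-1},\dots,u_1$. Finally, $\exists u_0\;\vec x\preceq u_0$ is derivable by
cases, because $\preceq$ is a total preorder.
\end{proof}

Thus $\AFS$ proves pairing, union, power set and the totality of successor. It
also proves $\sigma\vdash\sigma\otimes\sigma$ for every $\Sigma$ formula $\sigma$.

Let $\mathsf{ZF}_{\mathrm{fin}}$ be Zermelo--Fraenkel set theory with Infinity
replaced by its negation, together with the axiom that every set is included in
a transitive set. It is bi-interpretable with Peano arithmetic~\cite{KayeWong}.

\begin{proposition}\label{prop:contraction}
$\AFS$ with contraction is $\mathsf{ZF}_{\mathrm{fin}}$, with $\subseteq$ and
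$V$ as defined symbols.
\end{proposition}
\begin{proof}
Our axioms and rules are valid in $\mathsf{ZF}_{\mathrm{fin}}$. Conversely, let
$J$ be $\forall x((\forall y\in x\,A(y))\lin A(x))$. With contraction, the
induction step for $J\lin A(x)$ is a theorem of pure logic. So we obtain $\El$
together with $\in$-induction for all formulae. By induction on natural numbers,
their addition, multiplication and exponentiation are total and each $V_n$ is
equinumerous with a natural number. Hence every set can be enumerated by a
natural number. Full separation and replacement follow by induction along an
enumeration. Finiteness refutes Infinity, and $V(x)$ is a transitive set
including $x$.
\end{proof}

\subsection{Representing Syntax}
In $\El$, a \emph{string} is a linearly ordered set whose points are labelled
by symbols of a fixed finite alphabet. Isomorphic strings represent the same
expression. A \emph{sequence} is, as usual, a string indexed by a natural
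number. Formulae and derivations are written as strings, with binary indices on
variables. The usual syntactic notions are local. A string with at most $|V_k|$
symbols has a copy in $V_{k+c}$. A derivation has weight at most $k$ if its
Growth leaves inject into $k$.

Each $s\in\HF$ is defined by the bounded formula
\[
\nu_s(v)\;=\;\Bigl(\forall w\in v\,\bigvee_{t\in s}\nu_t(w)\Bigr)\wedge
\bigwedge_{t\in s}\exists w\in v\,\nu_t(w),
\]
and $\El$ proves $\exists!v\,\nu_s(v)$. We identify a formula $A$ with the
sequence that spells it, and write $F\gn A$ for
$\exists a(\nu_A(a)\otimes F(a))$. As in elementary arithmetic, $\El$ proves all
true $\Sigma$ sentences, and each computable $g:\HF\to\HF$ is represented by a
$\Sigma$ formula $\gamma$. This means that $\El$ proves
$\nu_s(b)\to(\gamma(b,a)\leftrightarrow\nu_{g(s)}(a))$ for every $s$.

\begin{lemma}[Diagonalization]\label{lem:diag}
For every formula $F(a)$ there are sentences $G$ and $G'$ such that
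$G\equiv F\gn G$ and $G'\equiv F\gn{G'\lin\bot}$ in $\AFS$.
\end{lemma}
\begin{proof}
Let $\gamma$ represent the map sending a formula $X(b)$ to $X\gn X$. Put
$D(b)=\exists a(\gamma(b,a)\otimes F(a))$ and $G=D\gn D$. By pure logic,
$G\equiv\exists a(\exists b(\nu_D(b)\otimes\gamma(b,a))\otimes F(a))$. By
Transfer, $\exists b(\nu_D(b)\otimes\gamma(b,a))\equiv\nu_G(a)$. For $G'$, use
the map sending $X$ to $X\gn X\lin\bot$.
\end{proof}

The usual provability predicate $\Prov(a)$ is the $\Sigma$ formula ``some
sequence is a derivation of the sentence $a$''. The usual consistency sentence
$\Con$ is $\neg\Prov\gn\bot$.

\section{A Resource Monoid for Ranks}\label{sect:monoid}
Consider $\N\times\N$ with
\[
(l,k)+(m,j)=(\max\{l,m\},\,k+j),\qquad
(l,k)\leq(m,j)\iff k\leq j\text{ and }l+k\leq m+j.
\]
With the distance $\min\{j-k,(m+j)-(l+k)\}$ this is a resource monoid in the
sense of~\cite{DLH}. We measure no running times, so we shall need neither the
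distance nor realizing programs. The pair $(l,k)$ says that sets of rank $l$ are
at hand and that $k$ further levels may be requested. A set at hand can be
shared, which explains the maximum. A request can be spent only once, which
explains the sum. The inequality $(l+1,0)\leq(l,1)$ expresses the spending of a
request.

From here to the end of Corollary~\ref{cor:sound} \emph{we reason in $\El$}.
Fix a natural number $N$. Let $\Mon$ be the finite monoid of pairs $(l,k)$ with
$l\leq N$ and $k\leq N+1$, where sums in the second component are cut off at
$N+1$. Its elements $(l,0)$ form a submonoid of idempotents. Let
\[
P=\{(l,k)\in\Mon\mid k>N-l\}
\]
be the set of resources which suffice to climb above rank $N$. For
$X\subseteq\Mon$, let $X^\perp$ be the set of $\beta$ such that
$\alpha+\beta\in P$ for all $\alpha\in X$. A \emph{fact} is a set of the form
$X^\perp$. Equivalently, it is a set $Y$ with $Y=Y^{\perp\perp}$.

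\begin{lemma}[Facts]\label{lem:facts}\leavevmode
\begin{enumerate}
\item $P^\perp=\Mon$ and $\Mon^\perp=P$. Every fact includes $P$ and is closed
under adding elements of $\Mon$.
\item $(N,1)\in P$. If $l<N$, every fact containing $(l+1,0)$ contains $(l,1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (i) holds because $P$ is closed under adding elements of $\Mon$. For (ii),
it suffices to show that $(l+1,0)+(m,j)\in P$ implies $(l,1)+(m,j)\in P$. This is
clear if $j=N+1$. Otherwise it follows from
$\max\{l+1,m\}\leq\max\{l,m\}+1$.
\end{proof}

\subsection{Interpreting Affine Finite Set Theory}
Let $U=V_{N+1}$, the set of all sets of rank at most $N$. It is closed under
$V$, elements and subsets. For $a\in U$ put $\varepsilon_a=(\rk a,0)$. Fix a
derivation $d$. An \emph{environment} $\rho$ maps the variables of $d$ into $U$.
It is an \emph{$l$-environment} if all its values have rank at most $l$. To each
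subformula occurring in $d$, and to its negation, we assign a fact:
\begin{align*}
\sem L_\rho&=\Mon\text{ if the literal $L$ is true in $U$ under $\rho$, and }P
  \text{ otherwise},\\
\sem{A\otimes B}_\rho&=(\sem A_\rho+\sem B_\rho)^{\perp\perp},\\
\sem{A\oplus B}_\rho&=(\sem A_\rho\cup\sem B_\rho)^{\perp\perp},\\
\sem{\exists x\,A}_\rho&=\Bigl(\,\bigcup_{a\in U}
  \bigl(\varepsilon_a+\sem A_{\rho[x\mapsto a]}\bigr)\Bigr)^{\perp\perp},\\
\sem C_\rho&=\sem{\neg C}_\rho^\perp\quad
  \text{if the main symbol of $C$ is $\parr$, $\with$ or $\forall$.}
\end{align*}
This is a legitimate recursion in $\El$. It constructs a subset of the product
of three given sets, namely the signed subformula occurrences, the environments
and $\Mon$, and each clause is local. The same is true of classical satisfaction
in $U$. Once these two sets are available, all the inductions below are bounded.

By induction, $\sem{\neg A}_\rho=\sem A_\rho^\perp$, the interpretation depends
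only on the free variables, and it commutes with substitution. We write
$\alpha\Vdash_\rho A$, and call $\alpha$ a \emph{majorizer} of $A$, if
$\alpha\in\sem A_\rho$. We often omit $\rho$ and write $A(a)$ to indicate the
value of a variable. Unfolding the last clause gives
\begin{align*}
\alpha\Vdash A\lin B&\iff\alpha+\beta\Vdash B\text{ whenever }\beta\Vdash A,\\
\alpha\Vdash A\with B&\iff\alpha\Vdash A\text{ and }\alpha\Vdash B,\\
\alpha\Vdash\forall x\,A&\iff\alpha+\varepsilon_a\Vdash A(a)\text{ for all }a\in U.
\end{align*}
So the rank of a witness has to be paid for, while an instance of a universal
quantifier brings its own rank with it.

\begin{lemma}[Bounded Truth]\label{lem:truth}
If $l\leq N$ and $\delta$ is true in $U$ under an $l$-environment $\rho$, then
$(l,0)\Vdash_\rho\delta$.
\end{lemma}
\begin{proof}
We use induction on $\delta$. Literals, $\with$ and $\oplus$ are immediate, and
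$\otimes$ follows from $(l,0)+(l,0)=(l,0)$. For $\parr$, a majorizer of either
component majorizes the whole by Lemma~\ref{lem:facts}(i).

Consider a quantifier with bound $z\,R\,t$. Every $a$ satisfying the bound has
rank at most $l$. So the induction hypothesis applies to $\rho[z\mapsto a]$, and
$(l,0)+\varepsilon_a=(l,0)$. This settles the existential case, and the
instances of the universal case which satisfy the bound. In the other instances
the bound is interpreted by $P$, so every element of $\Mon$ majorizes the
implication.
\end{proof}

A \emph{test} for $\Gamma=A_1,\dots,A_n$ is a sum $\beta_1+\dots+\beta_n$ with
$\beta_i\Vdash\neg A_i$. We write $\alpha\Vdash\Gamma$ if $\alpha+\gamma\in P$ for
every test $\gamma$ for $\Gamma$. Thus $\alpha\Vdash\Gamma,A$ if and only if
$\alpha+\gamma\Vdash A$ for every test $\gamma$ for $\Gamma$.

\begin{theorem}[in $\El$]\label{thm:model}
Let $d$ have weight at most $N$. If a subderivation of $d$ has conclusion
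$\vdash\Gamma$ and weight $k$, then $(l,k)\Vdash_\rho\Gamma$ for every $l\leq N$
and every $l$-environment $\rho$.
\end{theorem}
\begin{proof}
We use induction on subderivations. The letters $\gamma,\gamma_1,\gamma_2$
denote tests for the side formulae.

\emph{Propositional rules.} Identity, $\top$ and weakening follow from
Lemma~\ref{lem:facts}(i). The rules for $\parr$ and $\oplus$ follow from the
definitions. In the binary rules let the premises have weights $k_1$ and $k_2$,
so that $(l,k)=(l,k_1)+(l,k_2)$. For $\otimes$ we have $(l,k_1)+\gamma_1\Vdash A$
and $(l,k_2)+\gamma_2\Vdash B$, and the sum majorizes $A\otimes B$. For cut, $B$
is $\neg A$ and the sum lies in $P$. For $\with$, the element $(l,k)+\gamma$
majorizes both components, since facts are closed under addition.

\emph{Quantifiers.} For $\forall$, let $a\in U$ and apply the induction
hypothesis to $\max\{l,\rk a\}$ and $\rho[x\mapsto a]$. The tests are unchanged,
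since $x$ is not free in the side formulae. We get
$(l,k)+\gamma+\varepsilon_a\Vdash A(a)$, as required. For $\exists$, the value $a$
of the witnessing term has rank at most $l$. So the majorizer $(l,k)+\gamma$ of
$A(a)$ equals $\varepsilon_a+(l,k)+\gamma$, which majorizes $\exists x\,A$.

\emph{Bounded axioms.} These are true in $U$, and Lemma~\ref{lem:truth} applies.
For Separation we use separation in $\El$, with the satisfaction relation of $U$
as a parameter.

\emph{Growth.} We need $(l,1)\Vdash\exists y\;a\in y$ when $\rk a\leq l$. If
$l=N$, then $(l,1)\in P$ and we are done. Otherwise $\{a\}\in U$ is a witness of
rank at most $l+1$. Hence $(l+1,0)$ is a majorizer, and so is $(l,1)$ by
Lemma~\ref{lem:facts}(ii).

\emph{Induction.} Here $k=0$. Put $\alpha_a=(l,0)+\varepsilon_a$. We prove
$\alpha_a\Vdash A(a)$ for all $a\in U$ by $\in$-induction. Let $b\in U$. If
$b\notin a$, everything majorizes $b\in a\lin A(b)$. If $b\in a$, then
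$\alpha_b\Vdash A(b)$, so $\alpha_a+\varepsilon_b$ majorizes this implication.
Therefore $\alpha_a\Vdash\forall y\in a\,A(y)$. The premise has weight $0$, so
the main induction hypothesis gives
$\alpha_a\Vdash(\forall y\in a\,A(y))\lin A(a)$. Hence
$\alpha_a=\alpha_a+\alpha_a\Vdash A(a)$. Finally, $\alpha_a=(l,0)$ when $a$ is the
value of the term in the conclusion.
\end{proof}

\begin{corollary}[Soundness, in $\El$]\label{cor:sound}
Let $k$ be a natural number and $d$ a derivation of weight at most $k$.
\begin{enumerate}
\item The conclusion of $d$ is not $\bot$.
\item Suppose that $d$ derives a given standard sentence
$\forall\vec x\,\exists\vec y\,\delta$, that the sets $\vec a$ have rank at most
$r$, and that $r+k$ exists. Then $\delta(\vec a,\vec b)$ holds for some $\vec b$
of rank at most $r+k$.
\end{enumerate}
\end{corollary}
\begin{proof}
Item (i) is the case of (ii) with empty tuples, $\delta=\bot$ and $r=0$. For
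(ii), take $N=r+k$. By Theorem~\ref{thm:model}, with all variables sent to
$\emptyset$, the sentence is majorized by $(0,k)$. So
$(r,k)\Vdash\exists\vec y\,\delta(\vec a,\vec y)$. The formula $\delta$ is absolute
for $U$. If there were no witnesses in $U$, Lemma~\ref{lem:truth} would give
$(r,0)\Vdash\forall\vec y\,\neg\delta(\vec a,\vec y)$. The sum $(r,k)$ of these two
majorizers would lie in $P$. But $k=N-r$.
\end{proof}

We now step outside $\El$.

\begin{corollary}\label{cor:pitwo}
$\AFS$ and $\El$ prove the same $\Pi_2$ sentences.
\end{corollary}
\begin{proof}
One direction is Transfer. For the other, $\El$ recognizes any given derivation
and its weight $k$. Since $k$ is a constant, $\El$ proves that $r+k$ exists for
every $r$, and Corollary~\ref{cor:sound}(ii) applies.
\end{proof}

\begin{theorem}\label{thm:con}
$\AFS$ proves $\Con$.
\end{theorem}
\begin{proof}
A derivation indexed by a natural number $n$ has weight at most $n$. So $\El$
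proves $\Prov\gn\bot\to\bot$ by Corollary~\ref{cor:sound}(i). Now apply Transfer.
\end{proof}

\begin{remark}\label{rem:coding}
The same proof covers the arithmetical formulation of consistency, in which a
proof is spelled by the digits of a natural number $p$. Here proofs may also be
written in Hilbert's manner, as lists in which a line can be used many times.
Indeed, a list of $n$ lines unfolds in $\El$ into a tree with at most
$2^{n-1}\leq p$ leaves, and Corollary~\ref{cor:sound}(i) applies with $k=p$. By
the Pudl\'ak--Solovay theorem, the classical theory $\El$ does not prove the
corresponding statement about itself.
\end{remark}

\section{A Provability Predicate}\label{sect:pr}
Applying modus ponens to two derivations adds their weights, and $\AFS$ does
not know that natural numbers can be added. The model suggests a remedy. The
mere existence of a number $k$ corresponds to the idempotent $(k,0)$. The
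statement that there are $k$ levels \emph{above every set} corresponds to
$(0,k)$, and such statements do add up. We build this statement into the
predicate.

Let $\Up(x,k,u)$ be the bounded formula saying that $k$ is a natural number and
that $V(u)$ contains a function $g$ on $\{0,\dots,k\}$ with $g(0)=\rk x$ and
$g(i+1)=g(i)+1$. With Kuratowski pairs, such a function has rank $\rk x+k+3$. So
$\El$ proves, for natural numbers $k$,
\[
\Up(x,k,u)\iff\rk x+k+4\text{ exists and is at most }\rk u.
\]

\begin{definition}
$\Der(k,a)$ is the $\Sigma$ formula ``$k$ is a natural number, and the sentence
$a$ has a derivation of weight at most $k$ with at most $|V_k|$ symbols''. We put
\[
\Prr(a)=\forall x\,\exists u\,\exists k\,\bigl(\Up(x,k,u)\otimes\Der(k,a)\bigr),
\qquad\Box A=\Prr\gn A .
\]
\end{definition}

The derivations meant here are those of Figure~\ref{fig:afs}, written as
arbitrary strings. In $\HF$, the formula $\Prr$ defines the set of provable
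sentences. For a $\Sigma$ formula $\theta(k)$ with no other free variable, let
\[
\Room(\theta)=\forall x\,\exists u\,\exists k\,\bigl(\Up(x,k,u)\otimes\theta(k)\bigr).
\]
We write $\Der_A(k)$ for $\exists a(\nu_A(a)\otimes\Der(k,a))$.

\begin{lemma}[Composition]\label{lem:room}
Let $c$ be a constant, and let $k,k',j$ range over natural numbers.
\begin{enumerate}
\item $\Box A\equiv\Room(\Der_A)$.
\item If $\El$ proves $\theta(k)\to\exists k'\leq k+c\;\theta'(k')$, then
$\Room(\theta)\vdash\Room(\theta')$.
\item Suppose $\El$ proves that $\theta(k)$ and $\theta'(j)$ imply
$\theta''(k+j+c)$ whenever $k+j$ exists. Then
$\Room(\theta),\Room(\theta')\vdash\Room(\theta'')$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), Transfer shows that under the hypothesis $\nu_A(a)$ the formulae
following $\forall x$ in $\Prr(a)$ and in $\Room(\Der_A)$ entail each other. Hence
$\nu_A(a),\Prr(a)\vdash\Room(\Der_A)$ and $\nu_A(a),\Room(\Der_A)\vdash\Prr(a)$.
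The claim follows, since $\exists a(\nu_A(a)\otimes\nu_A(a))$ is derivable by
Transfer.

For (iii), consider the sequent
\[
\Up(x,k,u)\otimes\theta(k),\;\Up(u,j,u')\otimes\theta'(j)\;\vdash\;
\exists w\,\exists i\,\bigl(\Up(x,i,w)\otimes\theta''(i)\bigr).
\]
In $\El$ its hypotheses give $\rk x+k+j+8\leq\rk u'$. So $i=k+j+c$ and
$w=\rk x+i+4$ exist, and the sequent is derivable by Transfer. On the left,
quantify $j,u'$ existentially and then regard the second hypothesis as the
instance of $\Room(\theta')$ at $u$. Next quantify $k,u$ and regard the first
hypothesis as the instance of $\Room(\theta)$ at $x$. Finally generalize $x$ on
the right. Each hypothesis has been used once. The proof of (ii) is the same,
with a single hypothesis.
\end{proof}

The third derivability condition requires a formalized completeness lemma.
Lemma~\ref{lem:room} tolerates only an additive constant, so the weight in that
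lemma has to be $K+O(1)$ rather than $O(K)$. We achieve this by letting one chain
of levels serve two purposes. It provides the room above $x$, and it provides the
sets on which the verification is carried out.

\begin{lemma}[Formalized Completeness]\label{lem:complete}
For every bounded formula $\theta(v)$ with no other free variable there is a
constant $c$ such that $\El$ proves: if $K$ is a natural number and $\theta(K)$
holds, then $\Der_{\Room(\theta)}(K+c)$.
\end{lemma}
\begin{proof}
The following bounded formulae are theorems of $\El$:
\begin{gather}
v=\emptyset\wedge x\in y_1\in y_2\in y_3\in y_4\to\Up(x,v,y_4),\label{eq:zero}\\
\Up(x,v,u)\wedge v'=v\cup\{v\}\wedge u\in u'\to\Up(x,v',u').\label{eq:succ}
\end{gather}
Let $c_1$ be a constant that serves for both in Lemma~\ref{lem:parikh}, and fix
the two derivations of weight $0$ which that lemma provides.

Now reason in $\El$. Let $S=V_{K+1}$ and $n=K+4+c_1$. Take variables
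$u_0,\dots,u_n$, and a variable $v_s$ for each $s\in S$. Let $\Delta$ consist of
the formulae $u_i\in u_{i+1}$ for $i<n$ and, for each $s\in S$, the formula
\[
D_s\;=\;v_s\preceq u_{\rk s}\;\wedge\;\bigwedge_{t\in s}v_t\in v_s\;\wedge\;
\forall w\in v_s\bigvee_{t\in s}w=v_t .
\]
These formulae are bounded. By the first part of Lemma~\ref{lem:bounded},
classical inferences on sequents of bounded formulae can be simulated at
weight $0$. We derive the following from $\Delta$ in this way.

\emph{Step 1: the true literals between the variables $v_s$.} We first derive
$v_s\neq v_t$ for $s\neq t$, in order of the greater rank. Say
$q\in s\setminus t$. We already have $v_q\neq v_{q'}$ for all $q'\in t$. So
$v_q\notin v_t$ by $D_t$, while $v_q\in v_s$ by $D_s$. The true literals with
$\in$ then follow from the formulae $D_s$, and those with $\subseteq$ follow by
Inclusion.

\emph{Step 2: $w\subseteq v_s\leftrightarrow\bigvee_{t\subseteq s}w=v_t$.}
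Distinguish cases according to which $v_q$, for $q\in s$, belong to $w$, and use
Extensionality. There are at most $|S|$ cases. The converse is given by Step 1.

\emph{Step 3: $V(v_s)=v_{V(s)}$.} We proceed in order of rank. By Levels, $D_s$
and the earlier instances, $w\in V(v_s)$ is equivalent to
$\bigvee_{t\in s}w\subseteq v_{V(t)}$. By Step 2 this is equivalent to
$\bigvee_{q\in V(s)}w=v_q$, and hence to $w\in v_{V(s)}$.

\emph{Step 4: $\theta(v_K)$.} For each subformula $\eta$ of $\theta$ and each
tuple $\vec s$ in $S$ such that $\eta(\vec s)$ holds, we derive
$\eta(v_{\vec s})$. This is an external induction on $\eta$. By Step 3, each term
is provably equal to the variable of its value, so Step 1 covers the literals.
The connectives are immediate. A bounded quantifier reduces to a conjunction or
disjunction of instances, by $D_s$ or by Step 2.

\emph{Step 5: $\Up(u_0,v_i,u_{i+4})$ for $i\leq K$.} The formulae $D_i$ give
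$v_0=\emptyset$ and $v_{i+1}=v_i\cup\{v_i\}$. For $i=0$, use the fixed derivation
of~\eqref{eq:zero} with the chain $u_4\in\dots\in u_{4+c_1}$. To pass from $i$ to
$i+1\leq K$, use that of~\eqref{eq:succ} with the chain
$u_{i+5}\in\dots\in u_{i+5+c_1}$. These chains are part of $\Delta$. In each case
Lemma~\ref{lem:levels}(iv) shows that the variables concerned are $\preceq$ the
first member of the chain.

Steps 4 and 5 yield, at weight $0$,
\[
\Delta\vdash\exists u\,\exists k\,\bigl(\Up(u_0,k,u)\otimes\theta(k)\bigr).
\]
We remove the hypotheses $D_s$ in order of decreasing rank. When the turn of $s$
comes, $v_s$ occurs only in $D_s$. The other hypotheses give
$v_t\in V(u_{\rk s})$ for $t\in s$, by Lemma~\ref{lem:levels}(iv). Separation on
$V(u_{\rk s})$ with the formula $\bigvee_{t\in s}z=v_t$ therefore derives
$\exists v_s\,D_s$ from them. We cut and contract the repeated bounded
hypotheses. The weight is still $0$. Then we remove
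$u_{n-1}\in u_n,\dots,u_0\in u_1$ by $n$ cuts with Growth, and generalize $u_0$.
The result is a derivation of $\Room(\theta)$ of weight $n=K+4+c_1$.

It remains to bound its size. Written as a list in which lines may be reused,
the part of weight $0$ has size polynomial in $|S|$, for a polynomial depending
only on $\theta$. Unfolding it into a tree leaves the weight at $0$ and costs
one exponential. The final cuts add polynomially many symbols. Since
$|V_{m+1}|=2^{|V_m|}$, the total is at most $|V_{K+c}|$ for a suitable constant
$c\geq4+c_1$. This bound also places all the strings constructed above in a level
fixed beforehand, so the recursions are legitimate in $\El$.
\end{proof}

\subsection{The Derivability Conditions}
\begin{theorem}\label{thm:lob}
The following hold in $\AFS$ for all sentences $A$ and $B$.
\begin{enumerate}
\item $\vdash A$ if and only if $\vdash\Box A$.
\item $\Box(A\lin B)\vdash\Box A\lin\Box B$.
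\item $\Box A\vdash\Box\Box A$.
\item $\Box A\vdash A$ if $A$ is $\Pi_2$. In particular, $\vdash\neg\Box\bot$.
\end{enumerate}
Moreover, $\AFS$ with contraction proves
$\forall a(\Prr(a)\leftrightarrow\Prov(a))$.
\end{theorem}
\begin{proof}
We use Lemma~\ref{lem:room}(i) throughout.

(ii) Derivations of $A\lin B$ and of $A$ are joined into a derivation of $B$ by
adding a constant number of symbols and no Growth leaf. So $\El$ proves, for
some $c$, that $\Der_{A\lin B}(k)$ and $\Der_A(j)$ imply $\Der_B(k+j+c)$ when
$k+j$ exists. Apply Lemma~\ref{lem:room}(iii).

(iii) The condition $\Der_A(k)$ is local in $k$, because of the bound $|V_k|$ on
the size of the derivation. Let $c_0$ be such that its quantifiers can be
restricted to $V_{k+c_0}$. Restricting them to $V(v)$, we obtain a bounded
formula $\theta(v)$ which is equivalent in $\El$ to ``$v=k+c_0$ for some natural
number $k$ with $\Der_A(k)$''. By Lemma~\ref{lem:room}(ii) there is a fixed
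derivation of $\Room(\theta)\vdash\Box A$. We cut it with the derivation given by
Lemma~\ref{lem:complete} for $K=k+c_0$. This shows that, for some constant $c'$,
\begin{equation}\label{eq:nec}
\El\text{ proves }\Der_A(k)\to\Der_{\Box A}(k+c').
\end{equation}
Now apply Lemma~\ref{lem:room}(ii) again.

(i) If $A$ is derivable, then $\Der_A(k)$ is true in $\HF$ for some $k$.
By~\eqref{eq:nec} so is $\Der_{\Box A}(k+c')$, and $\Box A$ is derivable.
Conversely, if $\Box A$ is derivable then it is true, and so $A$ is derivable.

(iv) Let $A=\forall\vec x\,\exists\vec y\,\delta$. By
Corollary~\ref{cor:sound}(ii) and Transfer,
\[
\vec x\preceq z,\;\exists u\,\exists k\,\bigl(\Up(z,k,u)\otimes\Der_A(k)\bigr)
\;\vdash\;\exists\vec y\,\delta .
\]
The second hypothesis is an instance of $\Room(\Der_A)$. Replace it by that
sentence, cut with $\exists z\;\vec x\preceq z$, and generalize $\vec x$.

For the last claim, the proof of Proposition~\ref{prop:contraction} shows that,
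with contraction, addition is total and every string is isomorphic to a
sequence. Both predicates then say that $a$ has a derivation.
\end{proof}

In the terms of~\cite{BS}, derivability in $\AFS$ is a consistent consequence
relation with implication and weakening, and $\Box$ satisfies L\"ob's
conditions. Lemma~\ref{lem:diag} provides a G\"odelian fixed point
$G'\equiv\Box(G'\lin\bot)$. Both versions of the second incompleteness theorem
distinguished there fail. The sentence $\neg\Box\bot$ is provable. The sentence
$\Box\neg\Box\bot\lin\Box\bot$ is not, since its antecedent is provable and its
consequent is false.

\subsection{Limits of the Construction}\label{sect:limits}
By Transfer and soundness, the $\Sigma$ sentences provable in $\AFS$ are exactly
the true ones. So the set of theorems is not co-recursively enumerable, and no
formula $\forall\vec x\,\delta$ defines it in $\HF$. The argument of~\cite{BS}
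rules out $\Sigma$ formulae as well.

\begin{proposition}\label{prop:sigma}
Let $F(a)$ be a $\Sigma$ formula such that $\blacksquare A=F\gn A$ satisfies
L\"ob's conditions in $\AFS$. Then $\neg\blacksquare\bot$ is not derivable.
\end{proposition}
\begin{proof}
Lemma~\ref{lem:diag} gives $G\equiv\blacksquare(G\lin\bot)$. The conditions yield
$G\vdash\blacksquare\blacksquare(G\lin\bot)$, hence $G\vdash\blacksquare G$, and
hence $G,G\vdash\blacksquare\bot$. Since $G$ is equivalent to a $\Sigma$ sentence,
$G\vdash G\otimes G$. So $G\vdash\blacksquare\bot$. If $\neg\blacksquare\bot$ were
derivable, then so would be $G\lin\bot$, then $\blacksquare(G\lin\bot)$, and then
$G$. This contradicts consistency.
\end{proof}

In particular $\Prov$ does not satisfy all of L\"ob's conditions, so
Theorems~\ref{thm:con} and~\ref{thm:lob} must use different predicates.

\begin{remark}
In $\Con$ it matters that derivations are finite in the usual sense of having a
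natural number as their length. The $\Sigma$ formula ``some string is a
derivation of $a$'' satisfies L\"ob's conditions. The first two follow from
Transfer. The third follows from Transfer and Lemma~\ref{lem:complete}, with
$\theta(v)$ saying that $V(v)$ contains witnesses for the derivability of $A$. By
Proposition~\ref{prop:sigma}, $\AFS$ cannot exclude a derivation of $\bot$ whose
weight exceeds every natural number. The choice of numbers alone does not account
for Theorem~\ref{thm:con}, since it is of no help to the classical theory $\El$
(Remark~\ref{rem:coding}).
\end{remark}

\section{Interpreting Total Addition}\label{sect:add}
Changing what a request buys gives a model for a stronger theory. Let $\AFS^+$
extend $\AFS$ by the axiom
\[
\text{Doubling}\qquad\exists u\,\exists k\preceq x\,
\bigl(k=\rk x\wedge\Up(x,k,u)\bigr).
\]
Its occurrences count towards the weight, and so they may not appear above an
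induction. The \emph{G\"odel number} of a derivation tree is the natural number
whose digits spell it, in a fixed base and with nonzero digits for the symbols.

\begin{theorem}\label{thm:add}
$\AFS^+$ is sound for $\HF$. It proves that addition of natural numbers is
total, and that no natural number is the G\"odel number of an
$\AFS^+$-derivation of $\bot$.
\end{theorem}
\begin{proof}
Soundness is clear. For addition, apply Doubling to the greater of the two
numbers and use Transfer.

For consistency, reason in $\El$. Let $f(l)=2l+4$. Keep $\Mon$, and redefine $P$
as the set of $(l,k)$ such that the iteration of $f$, started at $l$, leaves
$\{0,\dots,N\}$ within $k$ steps. This is a local condition. Since $f$ is
monotone and $f(l)>l$, the set $P$ contains all pairs $(l,N+1)$ and is closed
under adding elements of $\Mon$. So Lemma~\ref{lem:facts}(i) holds. Item (ii)
takes the following form: either $(l,1)\in P$, or $f(l)\leq N$ and every fact
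containing $(f(l),0)$ contains $(l,1)$. This follows as before, now from
$\max\{f(l),m\}\leq f(\max\{l,m\})$.

The proof of Theorem~\ref{thm:model} used item (ii) only for Growth. Both Growth
and Doubling have the form $\exists y\,\delta(x,y)$. If $\rk a\leq l$ and
$f(l)\leq N$, both have a witness of rank at most $f(l)$ for $x=a$. By
Lemma~\ref{lem:truth} they are then majorized by $(f(l),0)$, and so by $(l,1)$.
Otherwise $(l,1)\in P$ is a majorizer anyway. Thus Theorem~\ref{thm:model} holds
for $\AFS^+$.

Suppose that $p$ is the G\"odel number of a derivation of $\bot$ of weight $k$,
and take $N=p$. Then $(0,k)\in\sem\bot=P$, so $k\geq1$. Each weighted axiom has
at least four symbols, so $p$ has at least $4k\geq k+3$ digits. Hence
$f^k(0)=2^{k+2}-4<p$, which contradicts $(0,k)\in P$. Transfer carries this
theorem of $\El$ over to $\AFS$, and hence to $\AFS^+$.
\end{proof}

\section{Conclusion}
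Without contraction, a sound set theory with total successor and power set can
prove its own consistency, and it can do so for a provability predicate that
obeys L\"ob's conditions. Both results rest on the difference between the two
components of a majorizer. Sets already at hand can be shared, which gives
classical bounded reasoning and induction. Requests for new levels add up, which
bounds the rank that a derivation can reach and allows provability to be
expressed by a formula that cannot be duplicated.

We have not verified the derivability conditions for $\AFS^+$. We also do not
know whether a theory of this kind can prove both the totality of multiplication
on its natural numbers and its own consistency. The argument of
Section~\ref{sect:add} stops there, because $k$ squarings can exceed the G\"odel
number of a derivation of weight $k$.

\end{document}
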